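\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\can}{\lambda_{\mathrm{can}}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{$C^0$-limits of Open Lagrangian and Legendrian Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laudenbach and Sikorav discovered that closed Lagrangian embeddings are rigid under $C^0$-limits, and Nakamura obtained the analogous result for closed Legendrians without short Reeb chords. He also showed that this rigidity is local for Legendrian curves, and asked what happens for open submanifolds of higher dimension.

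We prove that in every dimension $n\geq2$ a $C^0$-dense h-principle holds instead. An embedding of an open $n$-manifold into a symplectic $2n$-manifold is a $C^0$-limit of Lagrangian embeddings if and only if the obvious homotopical conditions hold. The corresponding statement for Legendrians without short Reeb chords is true in every contact manifold. We obtain the same h-principle for closed Lagrangians with non-zero Lee class in locally conformally symplectic manifolds.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Eliashberg and Gromov \cite{eli87,gro86}, a diffeomorphism that is a $C^0$-limit of symplectomorphisms is symplectic. Lagrangian immersions behave in the opposite way, since they satisfy the $C^0$-dense h-principle of Gromov and Lees. Lagrangian embeddings lie between these two cases. Laudenbach and Sikorav \cite{ls94} proved, under assumptions on the ambient manifold, that a smooth embedding of a \emph{closed} manifold which is a $C^0$-limit of Lagrangian embeddings is Lagrangian. Nakamura \cite{nak20} extended this to closed Legendrians whose Reeb chords have lengths bounded away from zero.

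It is natural to ask whether this rigidity is local, as it is in the Eliashberg--Gromov theorem. If the limit is induced by a converging sequence of ambient transformations, then it is. This was shown by Humili\`ere, Leclercq and Seyfaddini \cite{hls15} in the symplectic case. For the contact case see Dimitroglou Rizell and Sullivan \cite{drs22} and, for a local statement in cosphere bundles, Asano, Ike, Kuo and Li \cite{aikl25}. Without ambient transformations the evidence is mixed. Nakamura proved local rigidity for Legendrian arcs without short chords, but he also observed that Lagrangian cylinders in a symplectization can converge to a non-Lagrangian cylinder. He asked under which conditions an open submanifold of dimension $n>1$ can be approximated by Legendrians without short Reeb chords \cite[Remarks 3.5 and 3.6]{nak20}.

In this paper we answer this question and its Lagrangian counterpart. Let $L$ be an open manifold of dimension $n\geq2$. We prove that an embedding $f:L\to(M^{2n},\omega)$ can be $C^0$-approximated by Lagrangian embeddings if and only if $f^*\omega$ is exact and $f^*TM\cong TL\otimes\C$ (Theorem~\ref{lagrange}). In a contact manifold, an embedding without short Reeb chords can be approximated by Legendrian embeddings without short Reeb chords if and only if $f^*\xi\cong TL\otimes\C$ (Theorem~\ref{legendre}). The ambient manifolds are arbitrary, and the error may be required to decay arbitrarily fast at infinity.

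Thus the theorem of Laudenbach and Sikorav is destroyed by the removal of a single point. For example, every closed connected surface in a symplectic $4$-manifold is a $C^0$-limit of topologically embedded surfaces that are smooth and Lagrangian away from one point. Similarly, the short chords forced by Nakamura's theorem can all be moved into an arbitrarily small ball (Corollary~\ref{consequences}). In locally conformally symplectic manifolds no point has to be removed. There we obtain an h-principle for closed embedded Lagrangians on which the Lee class is non-zero (Theorem~\ref{conformal}).

Several earlier flexibility results are close to ours. Gromov's methods for open manifolds produce Lagrangian embeddings by compressing $L$ into a neighbourhood of a subcomplex of positive codimension, so they give $C^0$-control only near that subcomplex \cite{gro86,em02}. Eliashberg and Murphy \cite{em13} constructed Lagrangian caps and closed Lagrangians with one conical point for $n\geq3$. Dimitroglou Rizell \cite{dr24} proved that two-dimensional totally real concordances can be approximated by Lagrangian concordances after stabilizing their ends. Our proof starts from Nakamura's cylinders. Following the scheme of Nash \cite{nas54}, we split the failure to be Lagrangian into terms of rank one. The new step is to show that each term can be absorbed by a modulated cylinder placed along a line that runs to infinity.

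\medskip
\emph{Conventions.} Manifolds have no boundary and embeddings are smooth, unless we say otherwise. A manifold is \emph{open} if it is connected and non-compact. A map $f$ can be \emph{approximated} by maps of a certain kind if for every continuous function $\eps:L\to(0,\infty)$ there is such a map $g$ with $d(f(x),g(x))<\eps(x)$ for all $x\in L$. This does not depend on the metric. Sufficiently close maps are canonically homotopic, and we use this to compare bundle maps over them.

\section{Pushing the defect to infinity}\label{sec:defect}

Write $J^1L=T^*L\times\R$, let $\zeta$ be the last coordinate, and let $\pi$ denote the projections to $L$. The canonical form on $T^*L$ is $\can=p\,dq$. Suppose that $(Y,P,Z)$ is a Legendrian embedding into $J^1\R^{n-1}$, with base point $Y$, covector $P$ and height $Z$. Multiplying its front by a positive function $u(s)$ of a new variable gives a Legendrian in $J^1\R^n$ with momenta $u'Z$ and $uP$. If $u'$ has no zeros, then $Z$ can be read off from the momenta, so the projection to $T^*\R^n$ is embedded. For $u=e^s$ this is the cylinder in the symplectization. We will see that such cylinders can be used to correct any embedding, as long as there is room for $u$ to grow.

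Let $(M^{2n},d\lambda)$ be an exact symplectic manifold and $L$ a manifold of dimension $n$.

\begin{defn}
The \emph{defect} of a smooth map $F=(f,z):L\to M\times\R$ is the $1$-form
\[
\theta_F=f^*\lambda-dz .
\]
We call $F$ \emph{admissible} if $f$ is an embedding and is equipped with a Lagrangian subbundle $N\subseteq f^*TM$ that is complementary to $df(TL)$.
\end{defn}

A \emph{Lagrangian monomorphism} over $f$ is an injective bundle map $TL\to f^*TM$ with Lagrangian image. If $F$ is admissible, then the Lagrangian monomorphisms that are congruent to $df$ modulo $N$ form a non-empty convex set. We call their homotopy class the \emph{formal class} of $F$. If $\theta_F=0$, then $f$ is an exact Lagrangian embedding and its formal class is that of $df$.

\begin{thm}\label{push}
Let $L$ be open of dimension $n\geq2$. Let $K\subseteq K'\subseteq L$ be compact sets such that no component of $L\setminus K$ has compact closure in $L$. Let $F$ be admissible with $\theta_F=0$ near $K$. Then $F$ can be approximated by admissible maps $F'$ such that $F'=F$ near $K$ and $\theta_{F'}=0$ near $K'$. The formal classes of $F$ and $F'$ agree, by a homotopy that is constant near $K$.
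\end{thm}

\begin{rmk}
The assumption $n\geq2$ provides two independent directions. Along one of them we create the zigzags that correct the defect, and along the other one we let them grow.
\end{rmk}

The proof needs three lemmas. The first one is a version of Weinstein's neighbourhood theorem.

\begin{lem}\label{normal form}
Let $F=(f,z)$ be admissible. There are a fibrewise convex neighbourhood $\mathcal N\subseteq T^*L$ of the zero section, an open embedding $\iota:\mathcal N\to M$ extending $f$, and a function $k:\mathcal N\to\R$ extending $z$, such that $\Phi(\xi,\zeta)=(\iota(\xi),\zeta+k(\xi))$ satisfies
\begin{equation}\label{eq:normal}
\theta_{\Phi\circ G}=G^*(\can-d\zeta+\pi^*\theta_F)
\end{equation}
for every smooth map $G:L\to\mathcal N\times\R$. Along $L$, the differential of $\iota$ takes the fibres to $N$.
\end{lem}

\begin{proof}
The form $\Omega=d(\can+\pi^*\theta_F)$ on $T^*L$ is symplectic. The fibres are Lagrangian for $\Omega$, and $\Omega$ restricts to $f^*d\lambda$ on the zero section. The pairing $(\nu,v)\mapsto d\lambda(\nu,df(v))$ identifies $N$ with $T^*L$. Under the resulting isomorphism $T(T^*L)|_L\cong f^*TM$, the forms $\Omega$ and $d\lambda$ agree. Moser's argument therefore gives $\iota$ with $\iota^*d\lambda=\Omega$ and with this differential along $L$. The form $\iota^*\lambda-\can-\pi^*\theta_F$ is closed and restricts to $dz$ on the zero section. Hence it equals $dk$ for an extension $k$ of $z$, and \eqref{eq:normal} follows.
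\end{proof}

Put $I=(-1,1)$. Suppose that one coordinate $x$ of $\R^m$ has been singled out. We call a smooth map $G:\R^m\to J^1\R^m$ \emph{fibred} if it has the following two properties. First, $\pi\circ G$ leaves all other coordinates unchanged. Second, for fixed values of these other coordinates, the $x$-coordinate of $G$ and its dual momentum trace out an immersed plane curve as $x$ varies.

The second lemma is the usual approximation by Legendrian zigzags, in the precise form that we need. We write $y=(x,w)\in\R\times\R^{m-1}$.

\begin{lem}\label{slice}
Let $m\geq1$, $b\in C_c^\infty(I^m)$ and $\rho>0$. There is a fibred Legendrian embedding $(Y,P,Z):\R^m\to J^1\R^m$ with $Y(I^m)\subseteq I^m$ and
\[
|Y-y|<\rho,\qquad |P-b(Y)\,dx|<\rho,\qquad |Z|<\rho .
\]
It agrees with the zero section outside a compact set $C\subseteq I^m$, and it is homotopic to the zero section through fibred maps that agree with the zero section outside $C$.
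\end{lem}

\begin{proof}
Put $r=\rho/2$, and choose $\kappa\in C_c^\infty(I^m)$ with $0\leq\kappa\leq r$ and $\kappa=r$ near $\supp b$. Choose a smooth $2\pi$-periodic function $\Gamma$ that vanishes near the zeros of $\sin$ and such that $\Gamma\cdot\sin$ has mean value $1$. Then $\Gamma'\cdot\cos$ has mean value $1$ as well. For large $\ell$ define
\[
X=x-\frac{b}{r\ell}\,\Gamma(\ell x),\qquad p=b+\kappa\cos(\ell x).
\]
If $y\notin\supp b$ or $\ell x\notin\supp\Gamma$, then $\partial_xX=1$. At all other points $\partial_xp=\partial_xb-r\ell\sin(\ell x)$ is non-zero for large $\ell$. So the curves $x\mapsto(X,p)$ are immersed.

Since $\kappa b=rb$, we have
\[
p\,\partial_xX=\kappa\cos(\ell x)-\frac{b^2}{r}\,\Gamma'(\ell x)+b\,\big(1-\Gamma'(\ell x)\cos(\ell x)\big)-\frac{p\,\partial_xb}{r\ell}\,\Gamma(\ell x).
\]
Each of the first three terms is a fixed function times a periodic function of $\ell x$ with mean zero. The last term and its $w$-derivatives are $O(1/\ell)$. Integration by parts shows that $\int_{-1}^xp\,\partial_xX\,dx$ and its first $w$-derivatives are $O(1/\ell)$. Let $c(w)$ be the value of this integral at $x=1$. Take a function $\beta\in C_c^\infty(I)$ of integral one that is supported to the right of $\supp\kappa$, and replace $p$ by $p-c(w)\beta(x)$. This changes $p$ by $O(1/\ell)$, in a region where $X=x$. Now set
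\[
Y=(X,w),\qquad Z=\int_{-1}^xp\,\partial_xX\,dx,\qquad P=p\,dx+(\partial_wZ-p\,\partial_wX)\,dw .
\]
Then $dZ=P\cdot dY$. So we have a fibred Legendrian immersion, which is the zero section outside a compact subset of $I^m$. For large $\ell$ it satisfies the estimates and $Y(I^m)\subseteq I^m$. To deform it to the zero section, first scale $X-x$ to zero and then scale $P$ and $Z$ to zero. The curves stay immersed by the argument in the first paragraph.

The preimages of the multiple points lie in a compact subset of $I^m$. A generic Legendrian immersion is injective, so a $C^\infty$-small Legendrian perturbation with compact support in $I^m$ gives an embedding. If $(X,W)$ denotes its base map, then $(x,w)\mapsto(x,W(x,w))$ is a diffeomorphism that is $C^1$-close to the identity. After precomposing with its inverse, the embedding is fibred and $C^1$-close to the original immersion. The linear homotopy between the two consists of fibred maps.
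\end{proof}

The third lemma is the main point. We use coordinates $(s,y)=(s,x,w)\in\R\times\R\times\R^{n-2}$, and we write $(p_s,p_y)$ for the momenta.

\begin{lem}\label{tube}
Let $n\geq2$, $a\in C_c^\infty(I^n)$, $S\geq1$ and $\eps_0>0$, and let $\eps:\R\to(0,\infty)$ be smooth. There are a compact set $C\subseteq I^{n-1}$ and a fibred map $G:\R^n\to J^1\R^n$ such that

(i) the projection of $G$ to $T^*\R^n$ is a proper embedding,

(ii) $G^*(\can-d\zeta+\pi^*(a\,dx))$ vanishes on $\{|s|\leq S\}$,

(iii) $\pi\circ G$ maps $\R\times I^{n-1}$ into itself and moves points by less than $\eps_0$, and the components $p_s,p_y,\zeta$ of $G(s,y)$ have norm less than $\eps(s)$,

(iv) $G$ is homotopic to the zero section through fibred maps, all of which, including $G$, agree with the zero section outside $\R\times C$.
\end{lem}

\begin{proof}
Choose positive smooth functions $u,v$ on $\R$ with $u=v=Ae^s$ on $[-S,S]$ and $u=v=\eps$ outside a compact set. Take $A$ so large that $u>2|a|$ and $v>2|\partial_sa|$ everywhere. Choose $\chi\in C_c^\infty(I^{n-1})$ with $\chi(y)a(s,y)=a(s,y)$. For small $\delta>0$ define
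\begin{align*}
U&=u+2a\cos(x/\delta), & h&=\delta\,u\chi\sin(x/\delta)+\tfrac{\delta}{2}\,a\sin(2x/\delta),\\
V&=v+2\,\partial_sa\cos(x/\delta), & h_*&=\delta\,v\chi\sin(x/\delta)+\tfrac{\delta}{2}\,\partial_sa\sin(2x/\delta).
\end{align*}
The functions $U$ and $V$ are positive. Where $v=u'$, we have $V=\partial_sU$ and $h_*=\partial_sh$.

Apply Lemma \ref{slice} with $m=n-1$, $b=\chi\cos(x/\delta)$ and $\rho=\delta^2$, and enlarge $C$ so that it contains $\supp\chi$. Write $Y=(X,w)$, and let $p$ be the $dx$-component of $P$. We define $G(s,y)$ to be the point over $(s,Y(y))$ with
\begin{equation}\label{eq:G}
p_s=VZ-h_*,\qquad p_y=UP+Z\,d_yU-d_yh-a\,dx,\qquad \zeta=UZ-h .
\end{equation}
Here $P$ and $Z$ are evaluated at $y$, and all other functions are evaluated at $(s,Y(y))$.

Since $U$ and $V$ have no zeros, the first two formulas in \eqref{eq:G} define a diffeomorphism
\[
\R\times J^1\R^{n-1}\to T^*\R^n,\qquad (s,Y,P,Z)\mapsto(s,Y,p_s,p_y).
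\]
As $(Y,P,Z)$ is a proper embedding, this proves (i). Using $dZ=P\cdot dY$, we compute
\begin{equation}\label{eq:error}
G^*\big(\can-d\zeta+\pi^*(a\,dx)\big)=(v-u')\big(Z-\delta\chi(Y)\sin(X/\delta)\big)\,ds ,
\end{equation}
which proves (ii).

For (iii), note that
\[
Ub=a+u\chi\cos(x/\delta)+a\cos(2x/\delta).
\]
The functions $u$, $v$, $a$ and the first derivatives of $a$ are bounded by a constant times $\eps(s)$. Hence there is a constant $c_0$, independent of $\delta$, with
\[
U,\,V\leq c_0\eps,\qquad |d_yU|\leq c_0\eps/\delta,\qquad |h|,\,|h_*|,\,\big|(Ub-a)\,dx-d_yh\big|\leq c_0\delta\eps .
\]
We can write
\[
p_y=U(P-b\,dx)+Z\,d_yU+\big((Ub-a)\,dx-d_yh\big).
\]
Since $|P-b\,dx|$, $|Z|$ and $|Y-y|$ are less than $\delta^2$, all three components in \eqref{eq:G} are bounded by $3c_0\delta\eps(s)$. So (iii) holds for small $\delta$.

Finally, at a point with $\partial_xX=0$ we also have $\partial_xZ=0$ and $\partial_xp\neq0$. At such a point the $x$-derivative of the $dx$-component of $p_y$ equals $U\partial_xp$. Therefore $G$ is fibred, and so is every map in the linear homotopy from $G$ to the map with the same base point and $(p_s,p_y,\zeta)=(0,P,Z)$. The homotopy from Lemma \ref{slice} now gives (iv).
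\end{proof}

\begin{proof}[Proof of Theorem \ref{push}]
\emph{Step 1: Removing one term.} Let $Q$ be the interior of an embedded cube $[-1,1]^n\subseteq L\setminus K$ with coordinates $x_1,\dots,x_n$. Let $\sigma=a\,dx_j$ with $a\in C_c^\infty(Q)$. We claim that there are an admissible map $F'$ and a smooth map $\varphi:L\to L$, arbitrarily close to $F$ and to the identity, such that
\begin{equation}\label{eq:step}
\theta_{F'}=\varphi^*(\theta_F-\sigma)+e,\qquad \supp e\cap K'=\emptyset .
\end{equation}
Moreover, $\varphi^{-1}(Q)=Q$, and $x_k\circ\varphi=x_k$ on $Q$ for $k\neq j$. Near $K$ nothing is changed, and the formal class is preserved by a homotopy that is constant there.

The component $W$ of $L\setminus K$ that contains $Q$ is not relatively compact. So it contains a ray that is properly embedded in $L$. Since $n\geq2$, a thin tubular neighbourhood of this ray contains a properly embedded line, which comes in along the ray, turns around and goes back. Thickening the line gives an embedding
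\[
\tau:\R\times[-1,1]^{n-1}\to W
\]
that is proper as a map to $L$. By the disc theorem, we can compose $\tau$ with a compactly supported diffeomorphism of $W$ so that $\tau(I^n)=Q$, the coordinate $x$ is $x_j$, and $(\pm s,w)$ are the remaining coordinates of $Q$.

Apply Lemma \ref{normal form} to $F$ and fix a Riemannian metric on $L$. We will take $F'=\Phi\circ G$ and $\varphi=\pi\circ G$ for a map $G:L\to J^1L$. There is a continuous function $\eps_1>0$ on $L$ with the following property. If at each point $q$ the distance from $\varphi(q)$ to $q$ and the norms of the covector and the height of $G(q)$ are less than $\eps_1(q)$, then $G$ takes values in $\mathcal N\times\R$, and $F'$ and $\varphi$ are as close to $F$ and the identity as required.

Replace $\tau(s,y)$ by $\tau(s,r(s)y)$, where $0<r\leq1$ and $r=1$ on $[-2,2]$. For suitable $r$, each cross-section with $|s|\geq3$ has diameter less than the minimum of $\eps_1$ on it. By properness there is $S\geq 1$ with $\tau^{-1}(K')\subseteq\{|s|<S\}$. Now take the map $G$ from Lemma \ref{tube}, transport it to $L$ by $\tau$, and extend it by the zero section. For suitable $\eps_0$ and $\eps$ it satisfies the bounds given by $\eps_1$. Its projection to $T^*L$ is a proper embedding by (i) and (iii), so the first component of $F'$ is an embedding. Formula \eqref{eq:step} follows from \eqref{eq:normal} and (ii). The assertions about $\varphi$ follow from (iii) and the fact that $G$ is fibred.

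We still need a Lagrangian complement for $G$ in $(T^*L,\Omega)$, where $\Omega=d(\can+\pi^*\theta_F)$. Let $(\dot X,\dot p)\neq0$ be the velocity of the plane curves of $G$. Over the tube, put
\[
N'=\operatorname{span}\big(\partial_{p_s},\ \partial_{p_{w_1}},\dots,\partial_{p_{w_{n-2}}},\ \dot X\,\partial_{p_x}-\dot p\,\partial_x\big).
\]
Contracting $\Omega$ with the first $n-1$ vectors gives $ds$ and the $dw_i$. These forms vanish on $N'$, so $N'$ is Lagrangian. A tangent vector of $G$ that lies in $N'$ is annihilated by $ds$ and the $dw_i$, so it is a multiple of $\partial_xG$. Its component in the $(x,p_x)$-plane is then a multiple of both $(\dot X,\dot p)$ and $(-\dot p,\dot X)$, so the vector is zero. Outside $\tau(\R\times C)$ the bundle $N'$ is the vertical bundle, and we extend it as such. Hence $F'$ is admissible. The same formula gives complements along the homotopy in (iv), so the formal class is preserved. The tube is closed and disjoint from $K$, and the claim follows.

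\emph{Step 2: Removing all terms.} Since $\theta_F$ vanishes near $K$, a partition of unity gives
\[
\theta_F=\theta_1+\dots+\theta_l+\theta_\infty ,
\]
where $\theta_\infty$ vanishes near $K'$, and each $\theta_i$ with $i\leq l$ has compact support in a cube $Q_i$ as in Step~1. These support conditions are preserved under pull-back by maps sufficiently close to the identity.

Write $\theta_1=\sum_ja_j\,dx_j$ in the coordinates of $Q_1$, and apply Step 1 to $a_1\,dx_1$. We pull back all summands by $\varphi$ and add $e$ to the last one. This gives a decomposition of the new defect of the same kind, whose first summand is $\sum_{j\geq2}(a_j\circ\varphi)\,dx_j$. After $n$ such steps the first summand has disappeared. We then expand the current second summand in the coordinates of $Q_2$ and continue in the same way. After $nl$ steps the defect vanishes near $K'$.
\end{proof}

\section{$C^0$-limits of open submanifolds}\label{sec:limits}

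For comparison, we first recall the rigidity theorem for closed Lagrangians. It is due to Laudenbach and Sikorav, and was stated in the following generality by Nakamura.

\begin{thm}[{\cite{ls94}, \cite[Theorem 3.3]{nak20}}]\label{rigid}
Let $L^n$ be closed and let $(M^{2n},\omega)$ be geometrically bounded. An embedding $L\to M$ that can be approximated by Lagrangian embeddings is Lagrangian.
\end{thm}

We regard symplectic vector bundles as complex bundles by means of a compatible complex structure. A Lagrangian monomorphism over $f$ exists if and only if $f^*TM\cong TL\otimes\C$. This condition and the exactness of $f^*\omega$ hold for every smooth map that is homotopic to a Lagrangian immersion. For open manifolds nothing else is needed.

\begin{thm}\label{lagrange}
Let $(M^{2n},\omega)$ be a symplectic manifold, $L$ an open manifold of dimension $n\geq2$, and $f:L\to M$ an embedding. Then $f$ can be approximated by Lagrangian embeddings if and only if

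(i) $f^*\omega$ is exact, and

(ii) $f^*TM\cong TL\otimes\C$ as complex vector bundles.
\end{thm}

This follows from a more precise statement, in which the action and the formal class are prescribed as well.

\begin{thm}\label{exact}
Let $(M^{2n},d\lambda)$ be an exact symplectic manifold and $L$ an open manifold of dimension $n\geq2$. Let $f:L\to M$ be an embedding, $D$ a Lagrangian monomorphism over $f$, and $z:L\to\R$ a continuous function. Then $(f,z)$ can be approximated by smooth maps $(g,z')$ such that $g$ is an embedding, $g^*\lambda=dz'$, and $dg$ is homotopic to $D$ through Lagrangian monomorphisms.

Suppose in addition that $A\subseteq L$ is a compact domain with smooth boundary such that no component of $L\setminus A$ has compact closure. If $z$ is smooth, $f^*\lambda=dz$ and $D=df$ near $A$, then we can arrange that $(g,z')=(f,z)$ near $A$.
\end{thm}

Now let $(M^{2n+1},\xi=\ker\alpha)$ be a contact manifold with Reeb flow $\phi_t$.

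\begin{defn}
Let $T>0$. An embedding $f:L\to M$ is \emph{$T$-chordless} if $(x,t)\mapsto\phi_t(f(x))$ is defined on $L\times[0,T]$ and is an embedding.
\end{defn}

If $f$ is proper and the Reeb flow is complete, this means that the Reeb field is nowhere tangent to $f(L)$ and that $f(L)$ has no Reeb chords of length at most $T$. An embedding of a compact manifold, possibly with boundary, to which the Reeb field is nowhere tangent is $T$-chordless for small $T$. The next theorem answers the question in \cite[Remark 3.6]{nak20}.

\begin{thm}\label{legendre}
Let $(M^{2n+1},\xi=\ker\alpha)$ be a contact manifold, $L$ an open manifold of dimension $n\geq2$, and $f:L\to M$ a $T$-chordless embedding. Then $f$ can be approximated by $T$-chordless Legendrian embeddings if and only if $f^*\xi\cong TL\otimes\C$. Their differentials can be taken in any given homotopy class of Lagrangian monomorphisms $TL\to f^*\xi$.
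\end{thm}

\begin{rmk}
(1) Neither assumption on $L$ can be dropped from Theorem \ref{legendre}. It fails for closed $L$ by \cite[Theorem 3.4]{nak20}, and for $n=1$ by \cite[Remark 3.6]{nak20}.

(2) The theorems apply to compact connected manifolds with non-empty boundary, by extending $f$ slightly across the boundary.

(3) For open surfaces the conditions on $f^*\omega$, $f^*TM$ and $f^*\xi$ always hold, because an open surface is homotopy equivalent to a graph.

(4) Let $L$ be as in Theorem \ref{legendre}. A continuous map $f$ with $f^*\xi\cong TL\otimes\C$ can be approximated by $T$-chordless Legendrian embeddings if and only if it can be approximated by $T$-chordless smooth embeddings. So for such maps, including those tangent to the Reeb field, the Legendrian condition imposes no further restriction.
\end{rmk}

\begin{cor}\label{consequences}
Let $n\geq2$.

(a) Let $D^n\subseteq\R^n\subseteq\R^{2n}$ be the standard closed Lagrangian disc. Every embedding $D^n\to\R^{2n}$ is the uniform limit of the restrictions $\psi_i|_{D^n}$ of compactly supported Hamiltonian diffeomorphisms $\psi_i$.

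(b) Let $L^n$ be closed and connected, let $x_0\in L$, and let $f:L\to(M^{2n},\omega)$ be an embedding that satisfies (i) and (ii) of Theorem \ref{lagrange} over $L\setminus\{x_0\}$. (For $n=2$ this is automatic.) Then $f$ can be approximated by topological embeddings that restrict to smooth Lagrangian embeddings of $L\setminus\{x_0\}$.

(c) Let $L^n$ be closed and connected, and let $f:L\to(M^{2n+1},\xi=\ker\alpha)$ be a $T$-chordless embedding with $f^*\xi\cong TL\otimes\C$. Let $B$ be a neighbourhood of an arbitrary point $f(x_0)$. Then $f$ can be approximated by Legendrian embeddings all of whose Reeb chords of length at most $T$ are contained in $B$.
\end{cor}

In (a), the limit would have to be Lagrangian if the $\psi_i$ converged to a homeomorphism \cite{hls15}. In (c), the set $B$ may be far away from all points at which $f$ fails to be Legendrian.

Openness was used in Section \ref{sec:defect} because a function on a circle cannot be strictly monotone. A section of a flat line bundle can be, and this leads to an h-principle for closed manifolds. A \emph{locally conformally symplectic manifold} is a manifold $M$ with an oriented flat real line bundle $E$ and a closed non-degenerate $2$-form $\omega$ with values in $E$. The logarithm of the holonomy of $E$ is, up to a sign convention, the \emph{Lee class} in $H^1(M;\R)$. Lagrangian embeddings and monomorphisms are defined as before.

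\begin{thm}\label{conformal}
Let $(M^{2n},E,\omega)$ be locally conformally symplectic, let $L$ be a closed connected manifold of dimension $n\geq2$, and let $f:L\to M$ be an embedding such that

(i) the pull-back of the Lee class to $L$ is non-zero,

(ii) $f^*\omega$ is exact as a form with values in $f^*E$,

(iii) $df$ is homotopic through monomorphisms to a Lagrangian monomorphism.

\noindent Then $f$ can be approximated by Lagrangian embeddings $g$. If $\omega=d\lambda$, then we can arrange that $g^*\lambda$ is exact.
\end{thm}

\begin{rmk}
Theorem \ref{rigid} shows that (i) cannot be omitted. Theorem \ref{conformal} applies to every section of a twisted cotangent bundle $T^*L\otimes E$ with non-zero Lee class. So if $\chi(L)=0$, this bundle contains an exact Lagrangian copy of $L$ that is homotopic to the zero section and disjoint from it. In contrast, Chantraine and Murphy \cite{cm19} bounded the number of intersections of the zero section with its Hamiltonian images from below in terms of Novikov homology.
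\end{rmk}

We do not prove parametric versions of these theorems, and we make no claim about the smooth isotopy class of the approximations. Both would require more control than the general position argument in Lemma \ref{slice} provides.

To begin the construction we need one admissible map. It comes from Gromov's h-principle for totally real embeddings, which is proved by convex integration.

\begin{thm}[{\cite[2.4.5]{gro86}, see also \cite[19.3--19.4]{em02}}]\label{totally real}
Let $M^{2n}$ be an almost complex manifold and $f:L^n\to M$ an embedding. Suppose that $df$ is homotopic through monomorphisms to a totally real monomorphism $D$. Then $f$ can be approximated by totally real embeddings whose differentials are homotopic to $D$ through totally real monomorphisms. If the given homotopy is constant near a closed set, then the approximations can be taken to agree with $f$ near this set.
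\end{thm}

\begin{proof}[Proof of Theorem \ref{exact}]
We allow $A=\emptyset$. We may assume that $z$ is smooth. After replacing $M$ by a tubular neighbourhood of $f(L)$, we may also assume that $f$ is proper. Fix a complete metric on $M$ and a continuous function $0<\eps\leq1$ on $L$.

Up to homotopy, $L$ is obtained from $A$ by attaching cells of dimension at most $n-1$. The space of linear monomorphisms $\R^n\to\R^{2n}$ is $(n-1)$-connected. Hence $df$ is homotopic to $D$ through monomorphisms, relative to a neighbourhood of $A$. Theorem \ref{totally real} gives an embedding $f_0$ that is totally real for a compatible almost complex structure, is $\eps/2$-close to $f$, and agrees with $f$ near $A$.

We check that $F_0=(f_0,z)$ is admissible. Fix a Riemannian metric on $L$. An orthonormal basis of $T_xL$ turns $df_0$ into a complex isomorphism $\C^n\to T_{f_0(x)}M$. Write it as $OH$, with $O$ unitary and $H$ positive definite Hermitian. The Lagrangian subspace $N_x=O(i\R^n)$ does not depend on the basis. It is transverse to $OH(\R^n)$ because $\operatorname{Re}H$ is positive definite. The Lagrangian monomorphism $O\operatorname{Re}H$ is congruent to $df_0$ modulo $N$, and the linear path from $H$ to $\operatorname{Re}H$ joins it to $df_0$ through totally real monomorphisms. The inclusion of the Lagrangian monomorphisms into the totally real ones is a fibrewise homotopy equivalence. So the formal class of $F_0$ is that of $D$.

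Choose an exhaustion $A=K_0\subseteq K_1\subseteq\dots$ of $L$ by compact sets, with $K_i$ in the interior of $K_{i+1}$, such that no component of $L\setminus K_i$ has compact closure. This is possible because the union of a compact set with the relatively compact components of its complement is compact. Theorem \ref{push} gives admissible maps $F_1,F_2,\dots$ such that $\theta_{F_i}=0$ near $K_i$, the map $F_{i+1}$ agrees with $F_i$ near $K_i$, and $F_{i+1}$ is $2^{-i-2}\eps$-close to $F_i$.

The sequence is eventually constant on every compact set, and so are the homotopies between the formal classes. Its limit $(g,z')$ is therefore smooth, has zero defect, and is $\eps$-close to $(f,z)$. Moreover, $g$ is an injective immersion and $dg$ is homotopic to $D$. Finally, $g$ has bounded distance from the proper map $f$ in a complete metric. Hence it is proper, and thus an embedding.
\end{proof}

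\begin{proof}[Proof of Theorem \ref{lagrange}]
The conditions are necessary, because a sufficiently close approximation is homotopic to $f$. If they hold, then $\omega$ is exact on a tubular neighbourhood of $f(L)$, and we apply Theorem \ref{exact} in this neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{legendre}]
Necessity follows as before. For the converse, identify $L$ with $f(L)$. The Reeb field is nowhere tangent to $L$. So there is a hypersurface $\Sigma$, transverse to the Reeb field, that contains $L$ as a closed subset. Put $\lambda=-\alpha|_\Sigma$. Then $d\lambda$ is symplectic, and projection along the Reeb field identifies Lagrangian monomorphisms into $T\Sigma$ with those into $\xi$.

The map $\Psi(q,t)=\phi_t(q)$ is a local diffeomorphism from a neighbourhood of $L\times[0,T]$ in $\Sigma\times\R$ to $M$, and $\Psi^*\alpha=dt-\lambda$. By assumption it embeds $L\times[0,T]$. Hence it embeds some open neighbourhood $\mathcal O$ of this set.

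Apply Theorem \ref{exact} to the inclusion $L\subseteq\Sigma$, the function $z=0$ and the given monomorphism. We obtain an embedding $g:L\to\Sigma$ with $g^*\lambda=dz'$. If the approximation is close enough, then $(x,t)\mapsto(g(x),z'(x)+t)$ embeds $L\times[0,T]$ into $\mathcal O$. Thus $\Psi\circ(g,z')$ is a $T$-chordless Legendrian embedding, and it is as close to $f$ as we wish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
\emph{Part (a):} By Theorem \ref{lagrange}, applied to a slightly larger open disc, the embedding is a uniform limit of Lagrangian embeddings $g$ of $D^n$. The maps $x\mapsto g(0)+(g(tx)-g(0))/t$ join $g$ to an affine Lagrangian embedding, and the space of these is connected. An isotopy of Lagrangian embeddings of $D^n$ extends to a compactly supported Hamiltonian isotopy.

\emph{Part (b):} Apply Theorem \ref{lagrange} to $L\setminus\{x_0\}$ with $\eps(x)\leq\frac12d(f(x),f(x_0))$. Sending $x_0$ to $f(x_0)$ extends the approximation to a continuous injective map on $L$.

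\emph{Part (c):} Fix a Lagrangian monomorphism $D:TL\to f^*\xi$. Apply Theorem \ref{legendre} on $L\setminus\{x_0\}$, in the class of $D$, and extend the result continuously as in (b). Call this map $g$, and let $\Delta$ be a small disc around $x_0$. Since $dg$ is homotopic to $D$, its restriction to a neighbourhood of $\partial\Delta$ extends over $\Delta$ as a Lagrangian monomorphism into $g^*\xi$. By the relative $C^0$-dense h-principle for Legendrian immersions \cite[16.1.3]{em02}, we can replace $g|_\Delta$ by a nearby Legendrian immersion that agrees with $g$ near $\partial\Delta$. Every multiple point has a preimage in $\Delta$. So a generic perturbation in a slightly larger disc $\Delta'$ gives a Legendrian embedding of $L$.

Each of its chords of length at most $T$ has an endpoint on the image of $\Delta'$. Since $L$ is compact and $f$ is $T$-chordless, the lengths of these chords tend to zero as the approximations converge to $f$. Hence they lie in $B$ if $\Delta'$ is small and the approximation is close.
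\end{proof}

\begin{proof}[Proof of Theorem \ref{conformal}]
By (ii) we may assume that $\omega=d\lambda$, after passing to a tubular neighbourhood of $f(L)$. From now on $z$ is a section of $f^*E$, which we again denote by $E$, and the defect is an $E$-valued $1$-form. By (iii), Theorem \ref{totally real} and the polar decomposition used above, we may assume that $F=(f,0)$ is admissible. Moser's argument and the Poincar\'e lemma hold for forms with values in a flat bundle. So Lemma \ref{normal form} holds with $T^*L\times\R$ replaced by $(T^*L\otimes E)\oplus E$.

We repeat Step 1 of the proof of Theorem \ref{push}, with $K=\emptyset$ and with a closed tube. Since $H_1(L;\Z)$ is generated by embedded circles, (i) gives an embedded circle along which $E$ has non-trivial holonomy. If its normal bundle is non-trivial, we replace it by an embedded circle that winds twice around its tubular neighbourhood. In this way we get an embedding of $\R/4\Z\times[-1,1]^{n-1}$ into $L$. By the disc theorem we can again assume that it extends the coordinates of the given cube $Q$, with $x=x_j$.

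Sections of $E$ over this tube are functions on $\R\times[-1,1]^{n-1}$ that are multiplied by a constant $c>0$, $c\neq1$, under $s\mapsto s+4$. Extend the coefficient $a$ of $\sigma$ to such a function. In the proof of Lemma \ref{tube}, take
\[
u=A\,c^{s/4},\qquad v=u'.
\]
For large $A$ we have $u>2|a|$ and $|v|>2|\partial_sa|$, so $U$ is positive and $V$ has no zeros. The functions $U,V,h,h_*$ are multiplied by $c$ under $s\mapsto s+4$. Therefore \eqref{eq:G} descends to a map $G:L\to(T^*L\otimes E)\oplus E$. Its projection to $T^*L\otimes E$ is an embedding, because this holds on the cover and $G$ preserves $s$. The estimates hold as before on the compact fundamental domain, and the complement $N'$ descends as well.

This time the right-hand side of \eqref{eq:error} vanishes identically. So \eqref{eq:step} holds with $e=0$. As $L$ is compact, we can take $\theta_\infty=0$ in Step 2. After finitely many steps we arrive at an admissible map $(g,z')$, arbitrarily close to $F$, with $g^*\lambda=dz'$ on all of $L$.
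\end{proof}

\end{document}
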